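\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}{Question}
\newtheorem{answer}{Answer}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\B}{\overline{\mathbb H}{}^3}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Stretch laminations and finite covers of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

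\begin{document}
\maketitle

\begin{abstract}
We prove a realization theorem for stretch laminations of cohomology classes on closed hyperbolic 3-manifolds. The convex core of any classical Schottky subgroup is a 1-Lipschitz retract of a finite cover, so every stretch lamination of the subgroup reappears in that cover. We deduce that every closed geodesic is covered by the stretch lamination of a virtual fibration, and that every closed hyperbolic 3-manifold has a finite cover with a real class whose stretch lamination is minimal and has no closed leaves. Within one commensurability class we realize all interval exchanges satisfying Keane's condition, together with minimal laminations of a kind that cannot occur on surfaces.
\end{abstract}

\section{Introduction}

Let $M$ be a closed hyperbolic manifold and let $\rho\in H^1(M;\R)$ be nonzero. Among the $\rho$-equivariant real functions on the universal cover, those with the least Lipschitz constant are called best Lipschitz. When $\rho$ is integral, they are lifts of circle valued maps. All of them attain their Lipschitz constant along a common geodesic lamination $\Lambda_0(\rho)$. Its maximal chain recurrent sublamination $\Lambda(\rho)$ is the cohomology stretch lamination of $\rho$.

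These laminations descend from Thurston's stretch maps \cite{Thu98} and from Aubry--Mather theory. Their foundations are due to Fathi--Siconolfi \cite{FS}, Gu\'eritaud--Kassel \cite{GK} and Daskalopoulos--Uhlenbeck \cite{DU}. Farre--Landesberg--Minsky \cite{FLM1,FLM2} showed that they govern the non-dense horospherical orbits in abelian covers. They also solved the realization problem for surfaces: by varying the metric, one obtains every oriented measured lamination that satisfies a necessary homological condition.

In dimension three the metric cannot be varied. The examples we know of in the literature are Rudd's \cite{Rudd}. He showed that for suitable classes on long Dehn fillings, $\Lambda(\rho)$ consists of cores of the filling tori. There the lamination is determined by the presence of very short geodesics, and the general question remains.

\begin{q}
Which geodesic laminations occur as cohomology stretch laminations of closed hyperbolic 3-manifolds? Which occur for fibrations?
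\end{q}

We show that passing to a finite cover can take the place of varying the metric.

\begin{answer}
Any lamination that occurs in a classical Schottky subgroup of $\pi_1M$ occurs in a finite cover of $M$. Up to finite covers, every closed geodesic occurs for a fibration, and minimal laminations without closed leaves occur in every commensurability class. Dimension three allows minimal laminations that dimension two does not.
\end{answer}

\subsection{Results}

The stable norm $\norm{\cdot}$ and the sets $\Lambda_0$ and $\Lambda$ make sense for any convex cocompact group; see Section \ref{sec:lip}. We write $\core(F)$ for the convex core of $F\backslash\Hy$.

\begin{thm}\label{thm:main}
Let $M$ be a closed hyperbolic 3-manifold and let $F<\pi_1M$ be a classical Schottky group. There are a finite cover $M'\to M$ in which $\core(F)$ embeds and a 1-Lipschitz retraction $r:M'\to\core(F)$. They can be chosen so that for every nonzero $\psi\in H^1(F;\R)$,
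\[
\norm{r^*\psi}=\norm{\psi},\qquad \Lambda_0(r^*\psi)=\Lambda_0(\psi),\qquad \Lambda(r^*\psi)=\Lambda(\psi).
\]
\end{thm}

Virtual retractions onto such subgroups exist by the work of Agol, Wise and Haglund--Wise \cite{Ag13,Wise,HW}. Those results do not give a Lipschitz constant of one in the hyperbolic metric, and any loss in the constant may move the stretch lamination elsewhere. For right-angled reflection groups, 1-Lipschitz retractions come from the folding construction of Scott and Long--Reid \cite{Scott,LR08}. Theorem \ref{thm:main} requires no symmetry. Its proof combines $F$ with deep subgroups of Kahn--Markovi\'c surface groups, in the manner of Gitik and Baker--Cooper \cite{Git,BC}, and spreads the retraction across wide collars of these surfaces.

The retraction contracts so strongly away from the core that it can be added to a fibration without destroying it.

\begin{thm}\label{thm:fibered}
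Let $M$ be a closed hyperbolic 3-manifold.
\begin{enumerate}
\item For every closed geodesic $\gamma$ in $M$, some finite cover of $M$ has a fibration over the circle whose stretch lamination is a single closed geodesic covering $\gamma$.
\item Some finite cover of $M$ has a fibration whose stretch lamination is a closed geodesic, no power of which is freely homotopic to a closed orbit of the pseudo-Anosov suspension flow.
\end{enumerate}
\end{thm}

By \cite{FLM2}, in the infinite cyclic covers given by these fibrations the closure of every non-dense horosphere is a countable union of horospheres. Rudd's examples show that $\Lambda(\rho)$ need not contain the geodesic tightening of the suspension flow, contrary to a statement in \cite{LM}. Part (2) shows that it need not contain the tightening of even one closed orbit.

Say that a minimal subshift $X$ is \emph{realized} in a manifold if some real class has stretch lamination homeomorphic to the suspension of $X$.

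\begin{thm}\label{thm:minimal}
Let $M$ be a closed hyperbolic 3-manifold.
\begin{enumerate}
\item Some Sturmian subshift is realized in a finite cover of $M$. In particular, this cover has a minimal stretch lamination with no closed leaves.
\item Suppose $M$ contains an immersed closed totally geodesic surface. Then the natural coding of every interval exchange satisfying Keane's condition is realized in a finite cover of $M$. The cover depends only on the permutation.
\item Suppose $M$ has an isometric involution with an isolated fixed point. Then every Arnoux--Rauzy subshift on three letters is realized in one fixed finite cover of $M$. Each of these laminations has three distinct leaves that are forward asymptotic.
\end{enumerate}
\end{thm}

A minimal geodesic lamination of a closed hyperbolic surface never has three such leaves, so part (3) has no two-dimensional counterpart. The hypotheses of (2) and (3) both hold for the quotient by any torsion-free, orientation preserving, finite index normal subgroup of the reflection group of the right-angled dodecahedron.

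Sturmian optimizers are familiar from ergodic optimization and from stable norms of surfaces \cite{Bousch,BM,Massart}. The extra difficulty in dimension three is that geodesics twist, and twisting can reverse the inequalities that make a subshift optimal. The three parts of Theorem \ref{thm:minimal} correspond to three ways of controlling the twist.

\begin{remark}
We do not give a full classification. The classes in Theorem \ref{thm:minimal} are real. This is unavoidable for all but countably many of the laminations, since there are only countably many closed hyperbolic 3-manifolds with an integral class. We do not know whether an integral class can have a stretch lamination without closed leaves. Nor do we know whether Theorem \ref{thm:main} holds for all convex cocompact subgroups.
\end{remark}

\subsection*{Notation}
Manifolds are oriented and connected. We write $M=\Gamma\backslash\Hy$ and $\B=\Hy\cup S^2$. The translation length of an isometry $g$ is $\len(g)$. The local Lipschitz constant of a map $u$ at a point $x$ is $\Lip_x(u)$.

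\subsection*{Overview of paper}
Section \ref{sec:lip} collects facts about best Lipschitz functions. Section \ref{sec:walls} constructs the retraction, and Section \ref{sec:fib} combines it with a fibration. Section \ref{sec:sub} gives a criterion for a subshift to be a stretch lamination of a Schottky group. Section \ref{sec:final} proves the three theorems above.

\section{Best Lipschitz functions and calibrated geodesics}\label{sec:lip}

Let $F<\PSL_2(\C)$ be torsion-free and convex cocompact, possibly cocompact. Let $\cC$ be the convex hull of its limit set and $\pi:\Hy\to\cC$ the nearest point projection. It satisfies
\begin{equation}\label{eq:proj}
\Lip_x(\pi)\le 1/\cosh d(x,\cC).
\end{equation}

Let $\psi:F\to\R$ be a nonzero homomorphism. A function $u:\Hy\to\R$ is \textbf{$\psi$-equivariant} if $u(gx)=u(x)+\psi(g)$. Its Lipschitz constant is then at least the \textbf{stable norm}
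\[
\norm\psi=\sup_{g\neq1}\psi(g)/\len(g).
\]
Equality holds for $u(x)=\sup_g\big(\psi(g)-\norm\psi\, d(x,go)\big)$, where $o$ is any basepoint. The functions achieving equality are \textbf{best Lipschitz}. The set $\Lambda_0(\psi)\subset F\backslash\Hy$ is the image of the set of points $x$ with $\Lip_x(u)=\norm\psi$ for every best Lipschitz $u$. If $u$ is best Lipschitz then so is $u\circ\pi$, so $\Lambda_0(\psi)\subset\core(F)$ by \eqref{eq:proj}.

An oriented geodesic is \textbf{calibrated} by a best Lipschitz function $u$ if $u$ increases along it at speed $\norm\psi$. Any path along which $u$ increases at this speed is a geodesic. Hence distinct complete calibrated geodesics are disjoint. The next lemma is standard in weak KAM theory \cite{FS}, and we include a short proof.

\begin{lem}\label{lem:cal}
Let $u$ be best Lipschitz. Every lift $x$ of a point of $\Lambda_0(\psi)$ lies on a complete geodesic calibrated by $u$.
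\end{lem}
\begin{proof}
Normalize $\norm\psi=1$ and fix $T>0$. Let $m_y(s)$ be the maximum of $u$ on the closed ball $B(y,s)$, and put $\bar u(y)=\frac1T\int_0^Tm_y(s)\,ds$. This function is $\psi$-equivariant. If $d(y,y')=d$, then $m_{y'}(s)\le m_y(s+d)$, and so
\[
\bar u(y')-\bar u(y)\le\frac dT\big(m_y(T+d)-u(y)\big).
\]
Thus $\Lip_y(\bar u)\le(m_y(T)-u(y))/T\le1$ for all $y$, and $\bar u$ is best Lipschitz. At $x$ equality must hold, so a calibrated segment of length $T$ starts at $x$. The same argument for $-u$ shows that one ends at $x$. As $T$ is arbitrary, these segments fit together into a complete geodesic.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $F<\pi_1M'$, where $M'$ is a closed hyperbolic 3-manifold in which $\core(F)$ embeds. Let $r:M'\to\core(F)$ be a 1-Lipschitz retraction with $\Lip_x(r)<1$ for $x\notin\core(F)$. Then $\norm{r^*\psi}=\norm\psi$ and $\Lambda_0(r^*\psi)=\Lambda_0(\psi)$.
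\end{lem}
\begin{proof}
Lift $r$ to a map $\tilde r:\Hy\to\cC$ that is the identity on $\cC$. If $u$ is best Lipschitz for $\psi$, then $u\circ\tilde r$ is $r^*\psi$-equivariant and $\norm\psi$-Lipschitz. Conversely, every $r^*\psi$-equivariant function is $\psi$-equivariant. So the norms agree, and every best Lipschitz function for $r^*\psi$ is one for $\psi$. This gives $\Lambda_0(\psi)\subset\Lambda_0(r^*\psi)$. The reverse inclusion follows from $\Lip_x(u\circ\tilde r)\le\Lip_{\tilde r(x)}(u)\Lip_x(\tilde r)$.
\end{proof}

\section{Walls and retractions}\label{sec:walls}

We use two theorems about a closed hyperbolic 3-manifold $M=\Gamma\backslash\Hy$.

\begin{thm}[Kahn--Markovi\'c \cite{KM}; see {\cite[\S4]{BW}}]\label{thm:KM}
Let $A$ be an annular neighborhood of a round circle in $S^2$. Then $\Gamma$ contains a quasi-Fuchsian closed surface group whose limit set lies in $A$ and separates the two boundary components of $A$.
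\end{thm}

\begin{thm}[Agol {\cite[Theorem 9.2]{Ag13}}, Wise \cite{Wise}, Scott \cite{Scott}]\label{thm:LERF}
Let $Q<\Gamma$ be finitely generated and let $Y\subset Q\backslash\Hy$ be compact. There is a finite index subgroup $\Gamma'<\Gamma$ containing $Q$ such that $Y$ embeds in $\Gamma'\backslash\Hy$.
\end{thm}

A group $F$ is a \textbf{classical Schottky group} if it has generators $g_1,\dots,g_k$, $k\ge1$, and closed half-spaces $H_{\pm1},\dots,H_{\pm k}$ with disjoint closures in $\B$, such that $g_i$ maps the complement of the interior of $H_{-i}$ onto $H_i$. The complement $P$ of the interiors of these half-spaces is a fundamental domain. Let $K_t$ be the closed $t$-neighborhood of the convex hull $\cC$ of the limit set of $F$. This section proves the following.

\begin{thm}\label{thm:retract}
Let $F<\Gamma$ be a classical Schottky group and let $T>0$. There are a finite cover $M'\to M$ in which $F\backslash K_T$ embeds and a map $r:M'\to\core(F)$ that agrees with $\pi$ on $F\backslash K_T$ and satisfies $\Lip_x(r)\le1/\cosh T$ elsewhere.
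\end{thm}

Let $\cT$ be the Cayley tree of $F$, with edges of length one. Let $e_i$ be its edge from $1$ to $g_i$. The edge $fe_i$ is dual to the plane $f\partial H_i$. Choose annuli around the boundary circles of the planes $\partial H_i$, so thin that their $F$-translates are pairwise disjoint and miss the limit set. Theorem \ref{thm:KM} gives a surface group $\Sigma_i<\Gamma$ with limit curve $J_i$ in the $i$th annulus. We may assume that $\Sigma_i$ preserves both sides of $J_i$. For $e=fe_i$, put $J_e=fJ_i$ and call its convex hull $\cC_e$ a \textbf{wall}.

The two Jordan domains bounded by $J_e$ correspond to the two halves of $\cT\setminus e$. For each domain, take the union of the open half-spaces whose boundary disks lie in it. We call these two unions the \textbf{sides} of $e$. They are disjoint, and their union is $\Hy\setminus\cC_e$. If $e\ne e'$, then the side of $e$ facing away from $e'$ is disjoint both from $\cC_{e'}$ and from the side of $e'$ facing away from $e$.

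Given $R>0$, let $N_e$ be the closed $R$-neighborhood of $\cC_e$. Define
\[
\chi_e(x)=\min\{1,d(x,\cC_e)/R\}
\]
on the side of the head of $e$, and $\chi_e=0$ elsewhere. This function is $1/R$-Lipschitz, and $\chi_{e_i}$ is $\Sigma_i$-invariant. Finally, fix an equivariant map $j:\cT\to\cC$ that is geodesic on edges. It sends $e_i$ to a loop $\lambda_i:[0,1]\to\core(F)$, and these loops share a basepoint $*$.

\begin{lem}\label{lem:r0}
There are $R>0$, a set $K=K_{S}$ with $S>T$, and an $F$-invariant map $r_0:\Hy\to\core(F)$ with the following properties.
\begin{enumerate}
\item The map $r_0$ is induced by $\pi$ on $K_T$, and $\Lip_x(r_0)\le1/\cosh T$ elsewhere. Each map $\lambda_i\circ\chi_{e_i}$ is $(1/\cosh T)$-Lipschitz.
\item The sets $N_e$ are pairwise disjoint outside $K$.
\item Outside $K$, the map $r_0$ equals $\lambda_i\circ\chi_e$ on $N_e$ for $e=fe_i$, and equals $*$ off $\bigcup N_e$.
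\end{enumerate}
\end{lem}
\begin{proof}
Fix $R$ for the moment. The closure of $N_e$ in $\B$ meets $S^2$ in $J_e$. The group $F$ acts properly discontinuously on the complement of its limit set in $\B$. Hence there are finitely many orbits of intersecting pairs $N_e,N_{e'}$, and each intersection is a compact subset of $\Hy$. So for all large $t$, the sets $N_e$ are pairwise disjoint outside $K_{t/2}$.

We define an equivariant map $\tau:\Hy\setminus K_{t/2}\to\cT$. Suppose first that $x$ lies in no $N_e$. Orient each edge toward the side containing $x$. No two edges point away from each other. Only finitely many point away from the vertex $1$, since the Jordan domains on the far sides shrink. So all edges point toward one vertex, which we call $\tau(x)$.

If instead $x\in N_e$, let $\tau(x)$ be the point of $e$ with parameter $\chi_e(x)$. In this case $x$ lies on the side facing $e$ of every other edge $e'$. Otherwise a shortest path from $x$ to $\cC_e$ would meet $\cC_{e'}$, which would put $x$ in $N_{e'}$. It follows that $\tau$ is continuous and locally $1/R$-Lipschitz.

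If an edge is not incident to the vertex $1$, then its far side is disjoint from $P$. So $\tau$ maps the points of $P$ into the ball of radius two about $1$. Also $\pi(P)$ is bounded, since the closure of $P$ misses the limit set. By equivariance,
\[
d(\pi(x),j\tau(x))\le B
\]
for a constant $B$ independent of $R$ and $t$.

Let $\eta:[0,\infty)\to[0,1]$ vanish on $[0,t]$, equal one on $[2t,\infty)$, and be linear in between. Send $x$ to the point a fraction $\eta(d(x,\cC))$ of the way from $\pi(x)$ to $j\tau(x)$. On $K_t$ this map is $\pi$. Elsewhere, by convexity of the distance function, its local Lipschitz constant is at most
\[
\max\{1/\cosh t,\ \Lip(j)/R\}+B/t .
\]
Choose $R$ and then $t>T$ so large that this is at most $1/\cosh T$. Let $r_0$ be the induced map to $\core(F)$, and put $S=2t$.
\end{proof}

The supports $N_e$ are not compact modulo $F$. We make them compact by enlarging the group.

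\begin{lem}\label{lem:pingpong}
There are finite index subgroups $\Sigma_i'<\Sigma_i$ such that $Q=\langle F,\Sigma_1',\dots,\Sigma_k'\rangle$ is the free product of these groups and has the following property. Call the sets $qK$, for $q\in Q/F$, and $qN_{e_i}$, for $q\in Q/\Sigma_i'$, \emph{pieces}. Then the only other pieces meeting $K$ are the sets $N_e$, and a point outside $QK$ lies in at most one piece.
\end{lem}
\begin{proof}
Choose a closed neighborhood $U_i$ of $J_i$ in $\B$, and put $U_{fe_i}=fU_i$. We take these so small that the $U_e$ are pairwise disjoint, and that $U_e$ misses $K$ and every $N_{e'}$ with $e'\ne e$. Let $E_i$ be the closure in $\B$ of
\[
K\cup\bigcup_{e\ne e_i}(N_e\cup U_e).
\]
This is a compact subset of $\B\setminus J_i$, on which $\Sigma_i$ acts properly discontinuously. Thus $hE_i\subset U_i$ for all but finitely many $h\in\Sigma_i$. By residual finiteness, there is a finite index subgroup $\Sigma_i'$ such that $hE_i\subset U_i$ for every nontrivial $h\in\Sigma_i'$.

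Consider the Bass--Serre tree of the abstract free product, with vertices $qF$ and $q\Sigma_i'$. Each vertex determines a piece. The neighbors of the base vertex $F$ are indexed by the edges $e$ of $\cT$, and their pieces are the $N_e$. We claim that if a vertex $v$ has distance at least two from the base vertex and lies beyond the neighbor $e$, then its piece lies in $U_e$.

We use induction on the distance. After translating by $F$, we may assume $e=e_i$. Then $v=hv'$ for a nontrivial $h\in\Sigma_i'$ and a vertex $v'$ that is closer to the base vertex and is neither $e_i$ nor beyond it. By induction the piece of $v'$ lies in $E_i$. So the piece of $v$ lies in $U_i$, proving the claim.

The claim shows that $K$ meets only the pieces of adjacent vertices. In particular, the free product injects into $\Gamma$. Next take two vertices of the form $q\Sigma_i'$ at distance more than two. After a translation, one is a neighbor $e$ of the base vertex and the other lies beyond a different neighbor $e'$. Their pieces lie in $N_e$ and $U_{e'}$, so they are disjoint. If the distance is two, then Lemma \ref{lem:r0}(2) shows that the pieces meet only inside a translate of $K$.
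\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Define a $Q$-invariant map $\Hy\to\core(F)$ as follows. On $K$ it is $r_0$. On $N_{e_i}\setminus QK$ it is $\lambda_i\circ\chi_{e_i}$. Off the pieces it is the constant $*$. Lemma \ref{lem:pingpong} shows that this is well defined.

Each piece is cocompact under its stabilizer, so the pieces are locally finite. Hence near any point, the map agrees with a translate of $r_0$, with a translate of some $\lambda_i\circ\chi_{e_i}$, or with $*$. It is therefore continuous and has the required local Lipschitz constants.

The map descends to $Q\backslash\Hy$, in which $F\backslash K$ embeds, and there it equals $*$ outside a compact set. By Theorem \ref{thm:LERF}, a compact neighborhood of that set embeds in a finite cover $M'$ of $M$. Extend the map to the rest of $M'$ by the constant $*$.
\end{proof}

\section{Fibered classes}\label{sec:fib}

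By Thurston \cite{Thu86}, the classes represented by nonsingular closed 1-forms make up finitely many open convex cones, the \textbf{fibered cones}. Their integral points are the classes of fibrations. By Fried \cite{Fried}, all fibrations in one cone have the same pseudo-Anosov suspension flow, up to isotopy and reparametrization. We also need the following.

\begin{thm}[Agol {\cite[Theorem 5.1]{Ag08}}, \cite{Ag13}]\label{thm:RFRS}
A nonzero integral class on a closed hyperbolic 3-manifold pulls back, in some finite cover, to a class in the closure of a fibered cone.
\end{thm}

\begin{prop}\label{prop:fib}
Let $\varphi$ be the class of a fibration of $M$, and let $\gamma$ be a closed geodesic with $\varphi(\gamma)>0$. There are a finite cover $M'$ to which $\gamma$ lifts and an integral class $\rho$ on $M'$, in the same fibered cone as the pullback of $\varphi$, such that $\Lambda_0(\rho)$ is that lift of $\gamma$.
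\end{prop}
\begin{proof}
Let $\Phi:\Hy\to\R$ be a lift of the fibration. Choose a smooth vector field $V$ on $M$ with $d\Phi(V)=1$, and let $A=\max|V|$. The group $F=\langle\gamma\rangle$ is a classical Schottky group, and $\cC$ is its axis. Let $h:\Hy\to\R$ be the arclength coordinate of $\pi$, and put $a=\varphi(\gamma)/\len(\gamma)>0$. The function $\Phi-ah$ is $F$-invariant, so its absolute value on $K_t$ is bounded by some $B(t)$.

Apply Theorem \ref{thm:retract} with a constant $T\ge2$ to be chosen later. The retraction lifts to a function $H:\Hy\to\R$ with $H=h$ on $K_T$. It is equivariant for $\len(\gamma)\rho_0$, where $\rho_0$ is an integral class on $M'$ with $\rho_0(\gamma)=1$. For an integer $n>0$, put $\rho=\varphi+n\rho_0$ and $c=n\len(\gamma)$. Below, translates are taken under $\pi_1M'$.

We first choose $n$. Using a cutoff function, modify $\Phi$ equivariantly within the translates of $K_2$ to obtain a function $\Phi'$ that equals $ah$ on $K_1$. Its Lipschitz constant is bounded by some $A'$ independent of $T$ and $n$. The function $\Phi'+cH$ is $\rho$-equivariant, and it equals $(a+c)h$ on $K_1$. Outside the translates of $K_1$, its local Lipschitz constant is at most $A'+c/\cosh1$. Fix $n$ so large that this is less than $a+c$.

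By \eqref{eq:proj}, the Lipschitz constant of $\Phi'+cH$ is then $a+c=\rho(\gamma)/\len(\gamma)$, and it is attained only over $\gamma$. So this function is best Lipschitz, and every best Lipschitz function calibrates the axis of $\gamma$. Thus $\Lambda_0(\rho)=\gamma$.

We now choose $T$ so that $\rho$ is fibered. Take $T_0$ with $cA/\cosh T_0\le1/2$, put $b=2cB(T_0)/a$, and take $T\ge T_0+4Ab+2$. Consider the $\rho$-equivariant function $W=\Phi+cH$ along a flow segment of $V$ of duration $L$. Outside the translates of $K_{T_0}$, it increases at rate at least $1/2$.

For each maximal stay in a translate of $K_T$ that reaches the corresponding translate of $K_{T_0}$, let $t_1$ and $t_2$ be the first and last times spent in the latter. During $[t_1,t_2]$ the function $\Phi$ increases by $t_2-t_1$, so $H$ decreases by at most $2B(T_0)/a$. Hence $W$ increases by at least $t_2-t_1-b$. Consecutive intervals $[t_1,t_2]$ are separated by time at least $(T-T_0)/A\ge4b$. In total, $W$ therefore increases by at least $L/4-b$.

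Fix $L$ with $L/4-b\ge1$. Let $W_1$ be a smooth $\rho$-equivariant function within $1/4$ of $W$. Following Schwartzman \cite{Sch}, average $W_1$ over the flow for time $L$. The result is a smooth $\rho$-equivariant function with positive derivative along $V$. Thus $\rho$ is represented by a closed form that is positive on $V$, and so is every class on the segment from $\varphi$ to $\rho$. This segment lies in one fibered cone.
\end{proof}

\section{Subshifts in Schottky groups}\label{sec:sub}

Let $X$ be a minimal subshift that uses every letter of a finite alphabet $\cA$. A finite word, possibly empty, is \textbf{allowed} if it occurs in $X$, and \textbf{forbidden} otherwise. The \textbf{extension graph} $G_w$ of an allowed word $w$ is a bipartite graph. Its left vertices are the letters $a$ with $aw$ allowed, its right vertices are the letters $b$ with $wb$ allowed, and $(a,b)$ is an edge when $awb$ is allowed. The word $w$ is \textbf{bispecial} if there are at least two vertices on each side. Otherwise $G_w$ is a star. The minimal forbidden words are the words $awb$ for which $(a,b)$ is a pair of non-adjacent left and right vertices of $G_w$. Subshifts whose extension graphs are all trees were studied in \cite{Tree}.

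Fix distinct nonzero numbers $Y_a$ and distinct numbers $Z_a$ in the open unit disk, for $a\in\cA$. Call an extension graph \textbf{monotone} if it is a tree and there are real numbers $\alpha_a,\beta_b$ such that
\[
-\re(Y_aZ_b)-\alpha_a-\beta_b
\]
is zero on edges and positive on all other pairs of left and right vertices. This is strict dual feasibility, in the sense of optimal transport, for the cost $-\re(Y_aZ_b)$.

Every $g\in\PSL_2(\C)$ with $g(0)\ne\infty$ can be written uniquely as
\[
g(\zeta)=z_g+\frac{m_g\zeta}{1-y_g\zeta}.
\]
A direct computation gives
\begin{equation}\label{eq:comp}
z_{gh}=z_g+\frac{m_gz_h}{1-y_gz_h},\qquad y_{gh}=y_h+\frac{m_hy_g}{1-y_gz_h},\qquad m_{gh}=\frac{m_gm_h}{(1-y_gz_h)^2}.
\end{equation}
Given elements $g_a$ for $a\in\cA$ and a word $w=a_1\cdots a_n$, we write $g_w=g_{a_1}\cdots g_{a_n}$, and $z_w,y_w,m_w$ for its coordinates. The argument of $m_w$ measures the twisting along $w$.

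\begin{prop}\label{prop:sub}
There are $\theta,\delta_0>0$ such that for each $\delta\in(0,\delta_0)$ there is $\mu>0$ with the following property. Suppose that
\[
|y_a-\delta Y_a|\le\theta\delta,\qquad|z_a-\delta Z_a|\le\theta\delta,\qquad|m_a|\le\mu\qquad(a\in\cA).
\]
Then the $g_a$ generate a classical Schottky group $F$. Suppose also that for every bispecial word $w$ of $X$, the graph $G_w$ is monotone and $|\arg m_w|\le\theta$. Then there is a class $\psi\in H^1(F;\R)$ for which $\Lambda_0(\psi)=\Lambda(\psi)$ is homeomorphic to the suspension of $X$.
\end{prop}

Throughout the proof, we take $\theta$ and $\delta$ small and then $\mu$ small in terms of them. Implied constants depend only on the numbers $Y_a$ and $Z_a$. From \eqref{eq:comp} and induction,
\begin{equation}\label{eq:small}
|y_w|,|z_w|\le2\delta,\qquad|m_{aw}|,|m_{wa}|\le2\mu|m_w|.
\end{equation}
The same formulas give
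\begin{equation}\label{eq:cross}
\frac{m_{awb}\,m_w}{m_{aw}\,m_{wb}}=\left(1-\frac{m_wy_az_b}{(1-y_az_w)(1-y_wz_b)}\right)^{-2}.
\end{equation}
Put $L(w)=-\log|m_w|$. The main step is to choose $\psi$ so that $L-\psi$ detects forbidden words.

\begin{lem}\label{lem:excess}
There are $\kappa>0$ and numbers $\psi(a)=L(a)+O(\delta^2)$, extended additively to words, such that $|L(v)-\psi(v)|\le1$ for every allowed word $v$. Moreover, for every word $v$,
\[
L(v)-\psi(v)\ge-1+\kappa\delta^2\sum|m_w|,
\]
where the sum runs over the occurrences of minimal forbidden words $awb$ in $v$.
\end{lem}
\begin{proof}
Define $D(awb)=L(awb)-L(aw)-L(wb)+L(w)$. By \eqref{eq:cross}, $D(awb)=O(\delta^2|m_w|)$. If $w$ is bispecial, then
\begin{equation}\label{eq:D}
D(awb)=\delta^2|m_w|\big(-2\re(Y_aZ_b)+O(\theta+\delta^2)\big).
\end{equation}

For each allowed $w$, we look for functions $p_w$ and $q_w$ on the left and right vertices of $G_w$ such that
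\[
\ex(awb):=D(awb)+p_{wb}(a)+q_{aw}(b)-p_w(a)-q_w(b)
\]
vanishes whenever $awb$ is allowed. Terms that are not defined are set to zero. Each $G_w$ is a tree. So any function on its edges has the form $p(a)+q(b)$, where $p$ and $q$ depend linearly on the function and are bounded by $2|\cA|$ times its maximum modulus. Applying this to $D(awb)+p_{wb}(a)+q_{aw}(b)$ defines an affine map on families $(p_w,q_w)$. By \eqref{eq:small}, this map is a contraction for the norm
\[
\sup_w\ \frac{\max(|p_w|,|q_w|)}{\delta^2|m_w|}.
\]
Its fixed point solves the problem, and satisfies $p_w,q_w=O(\delta^2|m_w|)$. In particular, $\ex(awb)=O(\delta^2|m_w|)$ for all words.

Put $\psi(a)=L(a)+p_\emptyset(a)+q_\emptyset(a)$, and sum $\ex$ over all occurrences of subwords of length at least two in $v=v_1\cdots v_n$. The terms $D$ add up to $L(v)-\sum L(v_i)$. The other terms telescope, leaving
\[
\sum\ex=L(v)-\psi(v)+\sum_ip_{v_{i+1}\cdots v_n}(v_i)+\sum_iq_{v_1\cdots v_{i-1}}(v_i)=L(v)-\psi(v)+O(\delta^2).
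\]
For allowed $v$ the left side is zero, which proves the first assertion.

There are only finitely many monotone graphs, so the positive values in their definition are bounded below by some $\kappa>0$. Let $awb$ be a minimal forbidden word. Then $w$ is bispecial, and the pair $(a,b)$ closes up a cycle in the tree $G_w$. The alternating sum of $\ex$ around this cycle is $\ex(awb)$, and in this sum the terms $p_w$ and $q_w$ cancel. By \eqref{eq:D} and monotonicity,
\[
\ex(awb)\ge\delta^2|m_w|\big(2\kappa-O(\theta+\delta^2+\mu)\big).
\]
Every other occurrence of a forbidden word contains an occurrence of a minimal one. If it extends $awb$ by $i$ letters on the left and $j$ on the right, then its value of $\ex$ is $O((2\mu)^{i+j}\delta^2|m_w|)$. The sum of these bounds over $(i,j)\neq(0,0)$ is $O(\mu\delta^2|m_w|)$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
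The isometric circles of $g_a$ and $g_a^{-1}$ have centers $1/y_a$ and $z_a-m_a/y_a$, and radius $|m_a|^{1/2}/|y_a|$. For small $\mu$, they bound disjoint half-spaces, so $F$ is a classical Schottky group. Let $o$ be the point at height one above $0$. Seen from $o$, the half-spaces are separated by angles bounded below in terms of $\delta$. So there is a constant $C_0$, independent of $\mu$, such that
\[
d(o,ff'o)\ge d(o,fo)+d(o,f'o)-C_0
\]
whenever the product $ff'$ is reduced. For a positive word $v$, that is, a word with no inverse letters, we have
\[
2\cosh d(o,g_vo)=|m_v|^{-1}\big(1+|y_v|^2+|z_v|^2+|m_v-y_vz_v|^2\big),
\]
and hence $|d(o,g_vo)-L(v)|\le1$.

Regard $\psi$ from Lemma \ref{lem:excess} as a homomorphism $F\to\R$. Let $f$ be a reduced word with $n$ inverse letters, and split it into at most $2n+1$ maximal positive and negative runs. A positive run $v$ moves $o$ by at least $\psi(v)-2$. A negative run $v^{-1}$ moves $o$ by at least $\psi(v^{-1})+2\psi(v)-2$. Since $\psi(a)\ge\log(1/\mu)-1$ is much larger than $C_0$, we obtain
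\begin{equation}\label{eq:inverse}
d(o,fo)\ge\psi(f)+n-2 .
\end{equation}
Applied to powers, this gives $\norm\psi\le1$. Long allowed words satisfy $d(o,g_vo)\le\psi(v)+2$, so $\norm\psi=1$.

An oriented complete geodesic in $\cC$ is coded by the bi-infinite reduced word that records the translates of $P$ it crosses. It passes within a bounded distance of the corresponding points of $Fo$. Let $u$ be best Lipschitz. Define the \emph{slack} of a segment to be its length minus the increase of $u$ along it. Slack is nonnegative and additive.

Along a geodesic coded by a point of $X$, the total slack is bounded, by Lemma \ref{lem:excess}. Since $X$ is minimal, the geodesic is recurrent modulo $F$. A segment with positive slack would therefore make the total slack infinite. So these geodesics are calibrated by every best Lipschitz function, and they project into $\Lambda_0(\psi)$.

For the converse, replace $u$ by $u\circ\pi$, so that all calibrated geodesics lie in $\cC$. Let $x$ be the code of one of them. Then $d(o,fo)-\psi(f)$ is bounded over all subwords $f$ of $x$. By \eqref{eq:inverse} and Lemma \ref{lem:excess}, the word $x$ has only finitely many inverse letters, and each minimal forbidden word occurs in it only finitely often. So the forward and backward limit sets of $x$ under the shift lie in $X$. By minimality, both equal $X$.

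We can therefore find $i<0<j$, as far out as we like, such that $x$ looks the same on arbitrarily long windows around positions $i$ and $j$. Let $v=x_i\cdots x_{j-1}$, and let $s$ and $s'$ be the points where the geodesic enters the $i$th and $j$th translates of $P$. The conjugate $g$ of $v$ that takes the one translate to the other satisfies $d(gs,s')\le\varepsilon$, where $\varepsilon\to0$ as the windows grow. Hence
\[
\psi(v)=u(gs)-u(s)\ge d(s,s')-\varepsilon\ge\len(g)-2\varepsilon .
\]
Suppose $x\notin X$. Then every such $v$ with $i$ and $j$ far enough out contains an inverse letter or one fixed minimal forbidden word. It is also cyclically reduced. Applying \eqref{eq:inverse} or Lemma \ref{lem:excess} to powers of $v$ bounds $\len(g)-\psi(v)$ below by a fixed positive number. This is a contradiction.

By Lemma \ref{lem:cal}, $\Lambda_0(\psi)$ is thus exactly the image of the geodesics coded by $X$. These geodesics are pairwise disjoint in $\Hy$, so the coding identifies $\Lambda_0(\psi)$ with the suspension of $X$. This lamination is minimal, hence chain recurrent.
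\end{proof}

\section{Stretch laminations in finite covers}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:retract} with $T=1$. By \eqref{eq:proj}, the retraction satisfies the hypotheses of Lemma \ref{lem:transfer}. Since the laminations $\Lambda_0$ agree, so do their maximal chain recurrent sublaminations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
For (1), Theorem \ref{thm:main} with $F=\langle\gamma\rangle$ gives a finite cover with an integral class that is positive on a lift of $\gamma$. By Theorem \ref{thm:RFRS}, in a further cover the pullback of this class is a limit of rational fibered classes. So some fibration of that cover is positive on a closed geodesic covering $\gamma$. Now apply Proposition \ref{prop:fib}.

For (2), pass to a fibered cover, with class $\varphi$. The closed orbits of its suspension flow satisfy $\varphi\ge c\len$ for some $c>0$, because the flow returns to a fiber along arcs of bounded length. Choose $\gamma$ with $0<\varphi(\gamma)<c\len(\gamma)$. For example, multiply an element with $\varphi>0$ by a high power of a nontrivial element of $\ker\varphi$. No power of $\gamma$ is freely homotopic to a closed orbit. The fibration given by Proposition \ref{prop:fib} lies in the same cone as the pullback of $\varphi$, so its suspension flow is isotopic to a reparametrization of the lifted flow.
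\end{proof}

For each part of Theorem \ref{thm:minimal}, Theorem \ref{thm:main} reduces the proof to finding elements $g_a\in\Gamma$ that satisfy the hypotheses of Proposition \ref{prop:sub}. We begin with the two cases in which a symmetry prevents twisting.

\begin{proof}[Proof of Theorem \ref{thm:minimal}(2)]
Let $f$ exchange the intervals $I_a$, $a\in\cA$. Keane's condition says that the orbits of the interior division points are infinite and disjoint. It implies that the coding $X$ is minimal \cite{Keane}. Choose real numbers $Z_a$ in the order of the intervals $I_a$, and nonzero real numbers $Y_a$ in the order of the intervals $f(I_a)$, all in $(-1,1)$.

The points whose itinerary begins with $w$ form an interval. The right extensions of $w$ cut it into subintervals in the order of the $Z_b$, and the left extensions cut it into subintervals in the order of the $Y_a$. By Keane's condition, the two partitions have no common interior division point. So the edges of $G_w$ form an increasing staircase in the rectangle of pairs $(a,b)$, and $G_w$ is a tree. Choose $\alpha_a,\beta_b$ so that $-Y_aZ_b-\alpha_a-\beta_b$ vanishes on the staircase. Its value at any other pair is a sum of positive terms $(Y_{a'}-Y_a)(Z_{b'}-Z_b)$, one for each unit square between that pair and the staircase. Thus $G_w$ is monotone.

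Conjugate $\Gamma$ so that it contains a cocompact subgroup of $\PSL_2(\R)$. In that subgroup, let $g_a$ be a high power of a hyperbolic element whose attracting and repelling points are close to $\delta Z_a$ and $1/(\delta Y_a)$. Then $z_a,y_a,m_a$ are as required, and $m_w=g_w'(0)>0$ for every $w$. These choices depend only on the permutation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}(3)]
An Arnoux--Rauzy subshift on three letters is a minimal subshift with, in each length, exactly one word having more than one left extension and exactly one having more than one right extension, each with all three extensions. Its language is closed under reversal \cite{AR}. So each bispecial word $w$ is a palindrome, and there is a letter $c$ such that the edges of $G_w$ are the pairs $(c,b)$ and $(b,c)$ for $b\in\cA$.

Let the $Z_a$ be the vertices of an equilateral triangle centered at $0$, and put $Y_a=-\overline{Z_a}$. The cost $-\re(Y_aZ_b)$ is then the Euclidean inner product $\langle Z_a,Z_b\rangle$. After it is normalized to vanish on the edges, its value at a pair with $a,b\neq c$ is
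\[
\langle Z_a-Z_c,\,Z_b-Z_c\rangle>0.
\]
So $G_w$ is monotone.

Conjugate $\Gamma$ so that the involution lifts to the inversion $\zeta\mapsto-1/\bar\zeta$ in the point $o$. Conjugation by this inversion sends a matrix $g$ to $(g^*)^{-1}$, so $\Gamma$ is closed under $g\mapsto g^*$. Choose $\gamma_a\in\Gamma$ with $\gamma_ao$ very close to the boundary point $\delta Z_a$, and put $g_a=\gamma_a\gamma_a^*$. Then $z_a$ is the horizontal coordinate of $\gamma_ao$, the number $m_a$ is the square of its height, and $y_a=-\overline{z_a}$. If $w$ is a palindrome, then $g_w$ is Hermitian. Its lower right entry $d$ is then real, so $m_w=d^{-2}>0$. The same elements $g_a$ therefore serve for every Arnoux--Rauzy subshift.

The words with three left extensions are the prefixes of one infinite word, which gives three points of $X$ with the same future. As $X$ is minimal and aperiodic, they lie on distinct orbits. They code three forward asymptotic leaves.
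\end{proof}

In a general manifold, the twisting cannot be made to vanish. We keep it small by choosing the subshift to suit the group. The following lemma supplies the generators.

\begin{lem}\label{lem:generic}
One can prescribe $y$, $z$ and $\arg m$ for two elements $g_0,g_1\in\Gamma$ to any accuracy, with $|m_0|$ and $|m_1|$ arbitrarily small, so that $\tr^2g_v\notin\R$ for every positive word $v$ that contains some letter an odd number of times.
\end{lem}
\begin{proof}
By rigidity, we may assume that the matrix entries of $\Gamma$ lie in a Galois number field. Let $\mathfrak p$ be a prime of this field lying over a large, completely split rational prime $p$. Reducing $g$ and $\bar g$ modulo $\mathfrak p$ gives a homomorphism
\[
\Gamma\to\PSL_2(\mathbb F_p)\times\PSL_2(\mathbb F_p).
\]
For large $p$ it surjects onto each factor, by strong approximation \cite{Weis,LR98}. By Goursat's lemma, the image is either the whole product or the graph of an automorphism. Automorphisms of $\PSL_2(\mathbb F_p)$ preserve $\tr^2$, while some element of $\Gamma$ has nonreal $\tr^2$. So for large $p$ the homomorphism is surjective.

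Let $i$ and $j$ generate a Klein four-group in $\PSL_2(\mathbb F_p)$. We take $g_0$ in the preimage of $(i,1)$ and $g_1$ in the preimage of $(j,1)$. For $v$ as in the statement, $\tr^2g_v$ is then congruent to $0$ and its complex conjugate is congruent to $4$. So it is not real.

Let $a_t(\zeta)=e^{-t}\zeta$. The frame flow is mixing on the finite cover defined by the kernel. Hence, for any nonempty open sets $O,O'\subset\PSL_2(\C)$ and all large $t$, each of the two preimages meets $Oa_tO'$. Take $O$ near $\zeta\mapsto z+e^{i\vartheta}\zeta$ and $O'$ near $\zeta\mapsto\zeta/(1-y\zeta)$. By \eqref{eq:comp}, the resulting element has coordinates near $z$ and $y$, and its coordinate $m$ is small with argument near $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}(1)]
We recall the standard construction of Sturmian subshifts \cite[Chapter 2]{Loth}. Start with the pair of words $(s,t)=(0,1)$, and repeatedly replace $(s,t)$ by $(s,st)$ or by $(ts,t)$. At each stage, $st$ and $ts$ are $w01$ and $w10$ in some order, where $w$ is a prefix of both $s^\infty$ and $t^\infty$. The lengths $|w|$ strictly increase, and the two letter counts of $st$ are coprime. If both moves are used infinitely often, then the words $w$ are exactly the bispecial words of a Sturmian subshift $X$. Each graph $G_w$ has the edges $(0,1)$ and $(1,0)$ and one more. It is therefore monotone for $Y_0=Z_1=-1/2$ and $Y_1=Z_0=1/2$.

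Take $\theta$ from Proposition \ref{prop:sub}, and take $\delta$ so small that the terms $O(\delta^2)$ below are less than $\theta/100$. By Lemma \ref{lem:generic}, choose $g_0$ and $g_1$ satisfying the first hypotheses of the proposition, with
\[
\theta/20<\arg m_0<\theta/10,\qquad-\theta/10<\arg m_1<-\theta/20 .
\]
It remains to choose the moves so that $|\arg m_w|\le\theta$ at every stage.

Assign to a letter $a$ the angle $\arg m_a$. Assign to a word $awb$ the principal argument of \eqref{eq:cross}, which is $O(\delta^2(2\mu)^{|w|})$. Let $\vartheta(v)$ be the sum of the angles of all occurrences of subwords in $v$. It is an argument of $m_v$. Let $\Theta(v)$ be the sum over the subwords of $v^\infty$ that start in the first period. Then
\[
\Theta(v)=\vartheta(v)+O(\delta^2).
\]
Moreover, $\Theta(v)$ is an argument of $\lim_nm_{v^{n+1}}/m_{v^n}$, the multiplier of $g_v$ at its attracting fixed point. By Lemma \ref{lem:generic}, $\Theta(v)\neq0$ whenever the letter counts of $v$ are coprime.

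At any stage, $(st)^\infty$ and $s^\infty$ both begin with $sw$, while $(ts)^\infty$ and $t^\infty$ both begin with $tw$. So the subwords of length at most $|w|+1$ contribute equally to $\Theta(st)=\Theta(ts)$ and to $\Theta(s)+\Theta(t)$. Hence
\begin{equation}\label{eq:add}
\Theta(st)=\Theta(s)+\Theta(t)+O\big(\delta^2(|w|+2)(2\mu)^{|w|}\big).
\end{equation}
Along any sequence of moves, these errors have sum $O(\delta^2)$.

Initially $\Theta(s)>0>\Theta(t)$. Preserve this condition by passing to $(s,st)$ if $\Theta(st)<0$, and to $(ts,t)$ if $\Theta(st)>0$. By \eqref{eq:add}, all the values of $\Theta$ that arise have absolute value at most $\theta/10+O(\delta^2)$. Both moves are used infinitely often. Indeed, if $s$ were kept forever, then $\Theta(s^nt)=n\Theta(s)+O(1)$ would eventually be positive, and the case of $t$ is symmetric.

Finally, $w$ is obtained from $st$ by deleting its last two letters. Therefore
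\[
|\vartheta(w)|\le|\Theta(st)|+|\arg m_0|+|\arg m_1|+O(\delta^2)\le\theta .
\]
So Proposition \ref{prop:sub} applies to the resulting Sturmian subshift.
\end{proof}

\end{document}
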